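# Stability of Representative Cycles: Loops, Higher Degrees, and Grassmannian Persistence Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Persistence diagrams are stable, but the cycles that represent their points are not. We determine how far this can be repaired. We ask for a random choice of nearly shortest cycles, one for each long bar, whose birth and death times are correct up to a tolerance and whose law is Lipschitz in the supremum norm of the filtration. Consider complexes with $N$ simplices, filtrations with at most $m$ long bars, and coefficients in a finite field. In degree 1 we construct such a choice with Lipschitz constant $O((m\log N)^4)$, with no genericity or separation assumption, and we show that $\Omega(\sqrt m+\log N)$ is necessary. In every degree at least 2 the optimal constant for fixed $m$ is $\Theta(\sqrt N)$, and the lower bound holds for a barcode with a single bar. Over the reals, we show that averaging Grassmannian persistence diagrams gives, in every degree, cycle spaces that are stable with a constant independent of $N$.

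## 1 Introduction

A persistence diagram records how many homological features a filtration has and how long they last. In applications one also wants to know where the features are, and the usual answer is a representative cycle for each bar. When a filtration $f$ is replaced by $g$, the diagram moves by at most $\|f-g\|_\infty$ [CEH07]. The cycles obey no such bound. Bendich, Bubenik and Wagner call this the fundamental conundrum of topological data analysis [BBW20].

Gülen, Mémoli and Wan [GMW25] make the choice of cycles canonical. Their *Grassmannian persistence diagram* assigns to each bar a subspace of real cycles that are born and die exactly at its endpoints. They prove stability in an edit distance, which does not measure how far these subspaces move. In fact the subspaces can jump. Let one boundary circle of an annulus appear at time $0$ and everything else at time $\varepsilon$. Exchanging the roles of the two circles changes the filtration by $\varepsilon$ and preserves the barcode, but it replaces the representative by a disjoint one.

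The example defeats every rule that respects birth times exactly, so we allow a tolerance $\delta$ in the endpoints. Over a finite field the set of cycles is discrete, and a continuous deterministic rule is constant, so we also allow randomness. We require the cycles to be nearly as short as possible, since they are meant to locate features. The question is then:

> If the filtration changes by $\varepsilon$, what fraction of the simplices of a representative cycle must change?

We show that the answer depends sharply on the degree. Let $N$ be the number of simplices and $m$ the number of long bars, and write the best possible answer as $L_\rho\,\varepsilon/\delta$ in degree $\rho$. Then
$$
c(\sqrt m+\log N)\le L_1\le C(m\log N)^4,\qquad\qquad c\sqrt N\le L_\rho\le Cm\sqrt N\quad(\rho\ge2).
$$
Thus loops can be made almost as stable as the diagram itself. For cycles of higher dimension, no method improves on adding independent noise to the filtration by more than a factor depending on $m$.

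### 1.1 Contributions and Organization of the Paper

In Section 2 we formulate the problem and state the bounds above as Theorem 1. In Section 3 we identify the persistent homology classes of nearby filtrations by means of a random grid.

In Section 4 we construct stable cycles in degree 1 for all long bars at once (Theorem 2). The construction runs in polynomial time when $m$ and the field are fixed. It also applies to Euclidean point clouds with different vertex sets, with a constant independent of the number of points (Corollary 4.3).

In Section 5 we determine the order in $N$ for higher degrees. The lower bound (Theorem 3) holds over every field, assumes nothing about running time, and extends to Vietoris–Rips filtrations.

In Section 6 we return to Grassmannian persistence diagrams. With real coefficients and the Euclidean norm, a simple average removes the dependence on $N$ (Theorem 4). Section 7 lists what remains open, and Appendix A contains the lower bounds in degree 1.

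### 1.2 Related work

**Stability of representatives.** Bendich, Bubenik and Wagner [BBW20] stabilize outputs of persistence computations by convolution with a kernel. Their bounds use the Euclidean norm on the input, which costs a factor $\sqrt N$ in the supremum norm. Our upper bound in higher degrees uses their idea. Dey, Hou and Mandal [DHM19] observe that optimal persistent 1-cycles are unstable and prove that they are NP-hard to compute. Obayashi's stable volumes [Oba21] extract the part of an optimal volume that is robust to noise. Dhar, Natarajan and Rathod [DNR24] prove approximate stability for the enclosing radii of optimal cycles. To our knowledge, no earlier result gives a Lipschitz bound on the cycles themselves that is subpolynomial in $N$, or a polynomial lower bound valid for all selection rules.

**Harmonic representatives.** Basu and Cox [BC21] bound Grassmann distances between harmonic subspaces on average over the filtration parameters, under a genericity assumption in the case of bars. Theorem 4 bounds the motion of each subspace separately.

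**Lipschitz algorithms.** Measuring stability by couplings follows Kumabe and Yoshida [KY23]. They give a shortest path algorithm with polylogarithmic Lipschitz constant for $\ell_1$ perturbations of edge lengths. It recursively chooses a random midpoint, a recursion that goes back to Savitch [Sav70], and we use the same scheme. In our problem the perturbation affects all simplices at once and changes which of them may be used. We track homology classes by annotations, as in [EN11, BCC+12]. The logarithmic price of a Lipschitz soft minimum is studied in [EMMZ20].

**Codes and rounding.** The order $\sqrt N$ is familiar from randomized rounding in high dimensions [KORW08]. Yoshida and Zhang [YZ26] use codes to prove sensitivity lower bounds for constraint satisfaction problems. We use expander codes [SS96] and the clustering of their approximate codewords, a property also used in [ABN23].

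## 2 Preliminaries

Throughout, $K$ is a simplicial complex with at most $N\ge3$ simplices, $\rho\ge1$ is a degree, and $\mathbb F$ is a field. For a chain or vector $z$, we write $|z|$ for the number of its nonzero coefficients.

A *filtration* is a function $f:K\to\mathbb R$ that is monotone under inclusion of simplices. We write $\|f-g\|$ for the supremum distance. Let $K_t=\{f\le t\}$, and let $\mathsf Z_t$ and $\mathsf B_t$ be its spaces of $\rho$-cycles and $\rho$-boundaries. As in [GMW25], the *birth-death spaces* are $\mathsf{ZB}(b,d)=\mathsf Z_b\cap\mathsf B_d$ and $\mathsf{ZB}(b,\infty)=\mathsf Z_b$. A superscript indicates the filtration when needed.

We use the stability theorem of [CEH07]: the diagrams of $f$ and $g$, each taken together with the diagonal, admit a bijection that moves every point by at most $\|f-g\|$ in the $\ell_\infty$ metric.

### 2.1 Barcode Bases

**Definition 2.1 ($\delta$-basis).** Let $\delta\ge0$. A *$\delta$-basis* of $f$ is a finite family of triples $(b_i,d_i,z_i)$, with $b_i<d_i\le\infty$ and $z_i\in\mathsf{ZB}(b_i,d_i)$, such that for every $t$:

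1. $\mathsf Z_t\subseteq\mathsf B_{t+\delta}+\operatorname{span}\{z_i: b_i\le t+\delta\}$;
2. if $\sum_{b_i\le t}a_iz_i\in\mathsf B_t$, then $a_i=0$ whenever $d_i>t+\delta$.

We call $(b_i,d_i)$ the *label* of $z_i$. A $0$-basis is called an *exact basis*.

An exact basis is a choice of cycles realizing the interval decomposition of persistent homology, and its labels are the bars. For $\delta>0$, the conditions say that the cycles realize such a decomposition up to a kernel and cokernel that vanish within time $\delta$.

**Lemma 2.2.** *Every exact basis extends, by cycles with labels $(t,t)$, to a basis of the cycle space of $K$ in which $\mathsf Z_t$ is spanned by the members with $b\le t$ and $\mathsf B_t$ by the members with $d\le t$.*

*Proof.* Proceed through the values of $f$ in order. If $s<t$ are consecutive values, then $\mathsf Z_s\cap\mathsf B_t$ is spanned by $\mathsf B_s$ and the cycles of the bars that die at $t$. Add a basis of a complement of this space in $\mathsf B_t$. The cycles of the bars alive at $t$ form a basis of $\mathsf Z_t/\mathsf B_t$, which completes the step. ∎

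**Definition 2.3 (Short bases).** Let $A\ge1$. A $\delta$-basis is *$A$-short* if, for every exact basis, its members can be matched injectively with members of the exact basis so that:

- matched labels differ by at most $\delta$ in each coordinate;
- every bar longer than $\delta$ is matched;
- $|z|\le A|x|$ whenever the cycle $z$ is matched with the exact cycle $x$.

### 2.2 Stable Selections

For nonzero chains put
$$
\operatorname{diff}(z,z')=\frac{|z-z'|}{|z|+|z'|}\in[0,1].
$$
For two $\delta$-bases $\mathbf z,\mathbf z'$, let $\operatorname{diff}(\mathbf z,\mathbf z')$ be the minimum, over label-preserving bijections, of the largest value of $\operatorname{diff}$ on a matched pair. It equals $1$ if there is no such bijection, and $0$ if both families are empty.

Fix $\delta>0$ and an integer $m\ge1$. Let $\mathcal F_m$ be the set of filtrations of $K$ that have at most $m$ bars of length at least $\delta/4$ in degree $\rho$. Shorter bars are unrestricted.

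**Definition 2.4 (Stable selection).** An *$A$-short selection* assigns to each $f\in\mathcal F_m$ a random $A$-short $\delta$-basis $\mathbf z^f$ taking finitely many values. It is *$L$-stable* if any two outputs $\mathbf z^f,\mathbf z^g$ have a coupling with
$$
\mathbb E\,\operatorname{diff}(\mathbf z^f,\mathbf z^g)\le L\,\frac{\|f-g\|}{\delta}.
$$

Let $L_\rho(m,N)$ be the infimum of those $L$ for which every complex with at most $N$ simplices has an $L$-stable $A$-short selection. By scaling, it does not depend on $\delta$.

**Theorem 1 (Main theorem).** *Fix a finite field, a degree $\rho$, and a factor $A>1$. There are constants $c,C>0$ such that, for all sufficiently large $N$ and all $1\le m\le N$,*
$$
\begin{aligned}
c(\sqrt m+\log N)&\le L_1(m,N)\le C(m\log N)^4,\\
c\sqrt N&\le L_\rho(m,N)\le Cm\sqrt N\qquad\text{if }\rho\ge2.
\end{aligned}
$$

The upper bounds are Theorem 2 and Proposition 5.1. The lower bounds are Theorem 3 and Propositions A.1 and A.2.

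### 2.3 Soft Minima

Two distributions can be coupled so that they disagree with probability equal to their total variation distance. For nonnegative weight vectors $\omega,\omega'$, the normalized distributions satisfy
$$
d_{\rm TV}\le\|\omega-\omega'\|_1/\|\omega\|_1. \tag{1}
$$

Let $S$ be a set with at most $e^r$ elements, where $r\ge1$. Let $c:S\to\mathbb R\cup\{\infty\}$ be a cost that is not identically infinite. The *soft minimum with tolerance $\theta$ and exponent $r$* picks $s\in S$ with probability proportional to $a(s)^r$, where
$$
a(s)=\Big(1-\frac{c(s)-\min c}{\theta}\Big)_+ .
$$

**Lemma 2.5.** *The chosen element has cost less than $\min c+\theta$. If the finite costs change by at most $\varepsilon$, the law changes by at most $2er\varepsilon/\theta$ in total variation.*

*Proof.* The first claim is immediate. For the second, move the costs linearly over a unit time interval. Each $a(s)$ has speed at most $2\varepsilon/\theta$, and $\Sigma=\sum a(s)^r\ge1$. By Hölder's inequality, the weight vector has $\ell_1$-speed at most
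$$
\frac{2r\varepsilon}{\theta}\sum_s a(s)^{r-1}\le\frac{2r\varepsilon}{\theta}|S|^{1/r}\Sigma^{1-1/r}\le\frac{2er\varepsilon}{\theta}\Sigma .
$$
Apply (1) and integrate. ∎

## 3 Random Grids and Homology Classes

In this section we show that nearby filtrations have, with high probability, the same persistent homology on a suitable random grid. The degree and the field are arbitrary. Put
$$
h=\delta/2,\qquad\gamma=\delta/(64m).
$$

### 3.1 Boxes

For a shift $U\in[0,h)$ let $t_k=U+kh$. A *box* $R=(k,l)$ is a set $(t_{k-1},t_k]\times(t_{l-1},t_l]$ with $l\ge k+2$, or a set $(t_{k-1},t_k]\times\{\infty\}$, for which we write $l=t_l=\infty$. A bar in a box is longer than $h$. A bar in no box is shorter than $\delta$. Define
$$
F_R=\mathsf{ZB}(t_k,t_l),\qquad W_R=\mathsf{ZB}(t_{k-1},t_l)+\mathsf{ZB}(t_k,t_{l-1}).
$$
When $l=\infty$, the last summand means the space of cycles in $\mathsf Z_{t_k}$ that bound in $K$. By Lemma 2.2, the exact cycles of the bars in $R$ form a basis of $F_R/W_R$.

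**Lemma 3.1.** *For each box $R=(k,l)$, choose cycles in $F_R$ that form a basis of $F_R/W_R$, and label them $(t_k,t_l)$. The resulting family is a $\delta$-basis.*

*Proof.* Take a basis as in Lemma 2.2 and round all labels up to the grid. In each box, replace the old cycles by the chosen ones. This change of basis is block triangular for the product order on rounded labels. Hence the spaces $\mathsf Z_{t_k}$ and $\mathsf B_{t_k}$ are still spanned as in Lemma 2.2. The members that were not replaced have rounded length at most $h$.

Let $t\in(t_{k-1},t_k]$. Then $\mathsf Z_t\subseteq\mathsf Z_{t_k}\subseteq\mathsf B_{t_{k+1}}+\operatorname{span}\{z_i:b_i\le t_k\}$ and $t_{k+1}<t+\delta$, which gives condition 1. A combination of the chosen cycles that lies in $\mathsf B_t\subseteq\mathsf B_{t_k}$ involves only cycles with $d_i\le t_k$, which gives condition 2. ∎

### 3.2 Choosing the Shift

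Let $\mathcal E$ be the union of the boundaries of the boxes, including the points $(t_k,\infty)$. The *margin* $\operatorname{mar}_f(U)$ is the minimum of $h/4$ and the $\ell_\infty$-distance from the diagram of $f$ to $\mathcal E$. The diagonal has distance at least $h/2$ from $\mathcal E$. The stability theorem therefore shows that the margin is 1-Lipschitz in $f$.

We draw $U$ from the $4m$ candidates $jh/(4m)$, $0\le j<4m$, with weights
$$
\min\{1,\ (\operatorname{mar}_f(U)/\gamma-3)_+\}.
$$

**Lemma 3.2.** *For $f\in\mathcal F_m$ this distribution is well defined, and the chosen shift has margin greater than $3\gamma$. The distributions for $f,g\in\mathcal F_m$ differ by at most $2\|f-g\|/\gamma$ in total variation.*

*Proof.* Note that $4\gamma=h/(8m)$. A bar at distance less than $4\gamma$ from $\mathcal E$ has length at least $\delta/4$, and one of its finite endpoints is at distance less than $4\gamma$ from the grid. There are at most $2m$ such endpoints, and each is that close to at most one candidate grid. So at least $2m$ candidates have weight $1$. Every weight changes by at most $\|f-g\|/\gamma$, and (1) applies. ∎

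**Lemma 3.3 (Common annotation).** *Let $f\in\mathcal F_m$, let $\operatorname{mar}_f(U)>3\gamma$, and let $R=(k,l)$ be a box. There are vector spaces $\overline W\subseteq\overline F\subseteq G$ with $\dim G\le m$, and a linear map $\varphi:C_\rho(K)\to G$, such that for every filtration $f'$ with $\|f'-f\|\le3\gamma$:*

*(a) $\varphi$ maps $\mathsf Z^{f'}_{t_k}$ onto $G$ with kernel $\mathsf{ZB}^{f'}(t_k,t_{k+1})$;*

*(b) $F_R^{f'}=\mathsf Z^{f'}_{t_k}\cap\varphi^{-1}(\overline F)$ and $W_R^{f'}=\mathsf Z^{f'}_{t_k}\cap\varphi^{-1}(\overline W)$.*

*Moreover, in any exact basis of $f$, the cycles of the bars in $R$ lie in $F_R^{f+3\gamma}$, and their images form a basis of $\overline F/\overline W$.*

*Proof.* By the stability theorem and the margin assumption, each box contains the same number of bars of $f'$ as of $f$. Put $G^{f'}=\mathsf Z^{f'}_{t_k}/\mathsf{ZB}^{f'}(t_k,t_{k+1})$. Since $l\ge k+2$, the denominator is contained in $W_R^{f'}$.

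By Lemma 2.2, the dimensions of $G^{f'}$ and of the images of $F_R^{f'}$ and $W_R^{f'}$ in it count the bars in certain unions of boxes. These dimensions are therefore independent of $f'$ and at most $m$.

Inclusions induce maps
$$
G^{f+3\gamma}\longrightarrow G^{f'}\longrightarrow G^{f-3\gamma}.
$$
The composite is an isomorphism, because the same members of an exact basis of $f$ give bases of both ends. By dimension, both maps are isomorphisms.

Let $G=G^{f-3\gamma}$, and let $\overline F$ and $\overline W$ be the images of $F_R^{f-3\gamma}$ and $W_R^{f-3\gamma}$. Let $\varphi$ be any linear extension of the quotient map onto $G$. This gives (a). The images of $F_R^{f'}$ and $W_R^{f'}$ lie in $\overline F$ and $\overline W$ and have the same dimensions as these spaces, which gives (b). The last assertion follows from (b) and the margin assumption. ∎

We call any linear map satisfying (a) an *annotation* for $f'$ at $t_k$.

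## 4 Stable Cycles in Degree 1

In this section $\rho=1$ and $\mathbb F=\mathbb F_q$. Put $\Lambda=\ln(Nq^m)$.

**Theorem 2 (Stability in degree 1).** *For $0<\eta\le1$ there is a $(1+\eta)$-short selection that is $L$-stable with*
$$
L\le Cm^2\Lambda\ln N\,\Big(\frac m\eta+\ln^2N\Big)\le C'\,\frac{\ln q}{\eta}\,(m\ln N)^4,
$$
*where $C$ and $C'$ are absolute constants. For fixed $m$ and $q$ it can be sampled with polynomially many real arithmetic operations.*

The idea is to describe a cycle first by a small amount of data, called a plan, and then to fill it in by repeated bisection. Each edge of the result depends on only $O(m+\log N)$ random decisions, and each decision is a soft minimum.

Draw $U$ as in Section 3.2. Fix a box $R=(k,l)$ and the data of Lemma 3.3. The *lateness* of an edge $e$ is $(f(e)-t_k+3\gamma)_+$. The lateness of a walk is the largest lateness of its edges. Exact cycles of bars in $R$ use only edges of lateness $0$, and the edges of $K_{t_k}$ are those of lateness at most $3\gamma$. Set
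$$
J=\lceil\log_2N\rceil,\qquad\beta=\frac{1+\ln N}{\gamma},\qquad\theta=\frac1{2\beta J}.
$$

### 4.1 Walks

A *request* is a tuple $Q=(u,v,\xi,\ell)$, where $u,v$ are vertices, $\xi\in G$, and $1\le\ell\le N$. A walk in $K$ *serves* $Q$ if it runs from $u$ to $v$, has exactly $\ell$ edges, and its 1-chain has image $\xi$ under $\varphi$. Let $\tau(Q)$ be the least lateness of such a walk, or $\infty$ if there is none. With $\varphi$ and $t_k$ fixed, finiteness of $\tau(Q)$ does not depend on $f$, and finite values are 1-Lipschitz in $f$.

For $\ell\ge2$, a *split* of $Q$ is a pair of requests
$$
Q'=(u,w,\xi',\lfloor\ell/2\rfloor),\qquad Q''=(w,v,\xi-\xi',\lceil\ell/2\rceil).
$$
Its cost is $\max\{\tau(Q'),\tau(Q'')\}$. There are at most $e^\Lambda$ splits, and their least cost is $\tau(Q)$.

We define a random walk serving $Q$ whenever $\tau(Q)<\infty$. If $\ell=1$, take the edge $uv$. Otherwise choose a split by the soft minimum with tolerance $\theta$ and exponent $\Lambda$, treat its two requests independently, and concatenate the results.

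**Lemma 4.1.** *The walk has lateness at most $\tau(Q)+1/(2\beta)$. Suppose the procedure is run for $f$ and for $g$ with the same $\varphi$ and $t_k$. Then the two walks can be coupled so that they differ at each of the $\ell$ positions with probability at most $4eJ^2\Lambda\beta\|f-g\|$.*

*Proof.* The recursion has depth at most $J$, and each level adds at most $\theta$ to the lateness. For the second claim, couple the splits optimally whenever the two runs are treating the same request at the same node. By Lemma 2.5, such a step fails with probability at most $2e\Lambda\|f-g\|/\theta$. The edges at a given position agree unless one of the at most $J$ steps above that position fails. ∎

### 4.2 Plans

A *plan* is a list of at most $3m$ pairs $(a_j,Q_j)$, with $a_j\in\mathbb F_q^\times$ and $Q_j=(u_j,v_j,\xi_j,\ell_j)$, such that $\sum_ja_j(v_j-u_j)=0$ in $C_0(K)$. We require the list to be nonempty. Its *class*, *length*, *lateness* and *cost* are
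$$
\xi=\sum_ja_j\xi_j,\qquad\ell=\sum_j\ell_j,\qquad\tau=\max_j\tau(Q_j),\qquad\ln\ell+\beta\tau .
$$
There are at most $(2q^{m+1}N^3)^{3m}\le e^{9m\Lambda}$ plans. If walks $\pi_j$ serve the requests $Q_j$, then $z=\sum a_j\pi_j$ is a cycle with $\varphi(z)=\xi$ and $|z|\le\ell$.

**Lemma 4.2.** *Let $x$ be a 1-cycle with $\varphi(x)\ne0$. There is a plan of class $\varphi(x)$ and length at most $|x|$ whose requests are served by walks in the support of $x$.*

*Proof.* Among the cycles supported in the support of $x$ and having the same image under $\varphi$, choose $x'$ with minimal support $S$. The map $\varphi$ is injective on the cycles of the graph $S$. Otherwise we could subtract a multiple of a kernel element from $x'$ and cancel an edge. Hence $S$ has first Betti number at most $m$. It has no vertex of degree one.

Cut $S$ at its vertices of degree at least three, and at one vertex of each component that is a circle. A component with first Betti number $b\ge2$ falls into at most $3b-3$ pieces, and a circle gives one piece. So we obtain at most $3m$ edge-disjoint walks. The coefficient of $x'$ is constant along each of them. These walks and coefficients define the plan. ∎

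### 4.3 The Selection and Its Stability

For each box, we choose $\dim(\overline F/\overline W)$ plans in succession. A plan is *admissible* if its class lies in $\overline F$ but not in the span of $\overline W$ and the classes already chosen for this box. We choose an admissible plan by the soft minimum of the cost, with tolerance $\eta/2$ and exponent $9m\Lambda$. We then serve all requests independently as in Section 4.1 and label the resulting cycles $(t_k,t_l)$.

*Proof of Theorem 2.* **Validity and shortness.** Fix an exact basis. Let $x_1,x_2,\dots$ be its cycles in $R$, in order of increasing size. At the $i$-th step, at least one of $x_1,\dots,x_i$ has an admissible class. By Lemma 4.2 there is an admissible plan of lateness $0$ and length at most $|x_i|$. The chosen plan therefore satisfies
$$
\ln\ell+\beta\tau\le\ln|x_i|+\eta/2. \tag{2}
$$
Its cycle $z$ has $|z|\le\ell\le(1+\eta)|x_i|$. By (2) and Lemma 4.1, its walks have lateness at most $(\ln N+1)/\beta=\gamma$, so $z\in\mathsf Z_{t_k}$. By Lemma 3.3(b), the cycles chosen for $R$ form a basis of $F_R/W_R$. Lemma 3.1 shows that the output is a $\delta$-basis. Matching the $i$-th cycle with $x_i$ shows that it is $(1+\eta)$-short.

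**Little cancellation.** Apply Lemma 4.2 to $z$ itself. This gives a plan that was admissible at the same step, with length at most $|z|$ and lateness at most $\tau+1/(2\beta)$. The chosen plan had cost within $\eta/2$ of the minimum, so
$$
\ln\ell+\beta\tau\le\ln|z|+\beta\tau+\tfrac12+\tfrac\eta2,\qquad\text{and hence}\qquad|z|\ge\ell/e. \tag{3}
$$

**Independence of the annotation.** Let $\varphi,\varphi'$ be two annotations for $f$ at $t_k$. Identify their targets so that they agree on $\mathsf Z_{t_k}$. On $C_1(K_{t_k})$ we then have $\varphi'-\varphi=\psi\circ\partial$ for some linear map $\psi:C_0(K)\to G$. The substitution
$$
(u,v,\xi,\ell)\mapsto(u,v,\xi+\psi(v)-\psi(u),\ell)
$$
is a bijection on requests. It preserves splits, classes of plans, and all values of $\tau$ that are at most $3\gamma$. Options of larger lateness receive weight zero in every soft minimum that is performed. Thus the law of the output does not depend on the annotation.

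**Stability.** Let $f,g\in\mathcal F_m$ and $\varepsilon=\|f-g\|$. We may assume $\varepsilon\le\gamma$, since otherwise the asserted bound exceeds $1$. By Lemma 3.2, the shifts can be coupled to agree except with probability $2\varepsilon/\gamma$.

Suppose they agree. By Lemma 3.3 and the preceding paragraph, both runs may use the same $\varphi,\overline F,\overline W$ in every box. As long as the earlier plans agree, the admissible plans are the same and their finite costs differ by at most $\beta\varepsilon$. At most $m$ plans are chosen in total. By Lemma 2.5, all of them can be coupled to agree except with probability $36e\,m^2\Lambda\beta\varepsilon/\eta$.

Suppose the plans agree, and couple the walks by Lemma 4.1. Each position at which two walks differ contributes at most $2$ to $|z-z'|$. By (3), each pair of corresponding cycles satisfies
$$
\mathbb E\operatorname{diff}(z,z')\le4e^2J^2\Lambda\beta\varepsilon .
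$$
Bounding the maximum over the cycles by their sum, we obtain
$$
\mathbb E\operatorname{diff}(\mathbf z^f,\mathbf z^g)\le\Big(\frac2\gamma+\frac{36e\,m^2\Lambda\beta}{\eta}+4e^2mJ^2\Lambda\beta\Big)\varepsilon .
$$
Substituting $\beta=64m(1+\ln N)/\delta$ gives the stated constant.

**Computation.** The diagram and the annotations are computed by linear algebra. The values $\tau(Q)$ are computed by induction on $\ell$ using splits. The plans can be enumerated, since their number is polynomial for fixed $m$ and $q$. ∎

### 4.4 Point Clouds with Different Vertex Sets

Let $0<\delta\le1$. Triangulate $[0,1]^p$ on a regular grid so that simplices have diameter at most $\delta/16$, and let $K$ be the 2-skeleton. Then $\log N=O(p\log(2p/\delta))$. For a nonempty finite set $X\subset[0,1]^p$, put
$$
f_X(\sigma)=\max_{v\in\sigma}\operatorname{dist}(v,X).
$$
By the nerve theorem and stability, the degree-1 diagram of $f_X$ is within $\delta/16$ of the Čech diagram of $X$. Moreover $\|f_X-f_Y\|\le d_H(X,Y)$, where $d_H$ is the Hausdorff distance. Theorem 2 gives the following.

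**Corollary 4.3.** *Let $X,Y\subset[0,1]^p$ each have at most $m$ Čech bars of length at least $\delta/8$ in degree 1. The $(1+\eta)$-short $\delta$-bases selected for $f_X$ and $f_Y$ have a coupling with*
$$
\mathbb E\operatorname{diff}\le C_{q,\eta}\,\big(mp\log(2p/\delta)\big)^4\,\frac{d_H(X,Y)}{\delta}.
$$

The cycles lie on the common grid, and the bound does not involve the cardinalities of $X$ and $Y$.

## 5 Higher Degrees

In this section $\mathbb F$ is any field. We first analyze independent noise and then show that its dependence on $N$ is optimal when $\rho\ge2$.

### 5.1 The Upper Bound

**Proposition 5.1.** *In every degree there is a 1-short selection that is $64m(2+\pi\sqrt N)$-stable.*

*Proof.* Draw $U$ as in Section 3.2. Add to the values of $f$ independent variables with density $s^2$, where $s(t)=\sqrt{2/\gamma}\,\sin(\pi t/\gamma)$ on $[0,\gamma]$ and $s=0$ elsewhere. This choice of density is standard in the rounding problem of [KORW08]. Call the resulting vector $y$, and put $f'(\sigma)=\max_{\sigma'\subseteq\sigma}y(\sigma')$. Then $f'$ is a filtration with $f\le f'\le f+\gamma$.

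In each box, choose a basis of $F_R^{f'}/W_R^{f'}$ greedily. At each step take a shortest cycle independent of the earlier ones, with a fixed rule for ties. Lemmas 3.1 and 3.3 show that the result is a $\delta$-basis of $f$. It is 1-short by the argument used for (2), since the exact cycles of $f$ are available.

The output is a function of $U$ and $y$. Let $p_f$ be the density of $y$. Since $\int ss'=0$ and $\int(s')^2=\pi^2/\gamma^2$, the derivative of $\sqrt{p_f}$ in a direction $v$ has $L^2$-norm $\pi\|v\|_2/\gamma$. Therefore
$$
d_{\rm TV}(p_f,p_g)\le\|\sqrt{p_f}-\sqrt{p_g}\|_{L^2}\le\pi\sqrt N\,\|f-g\|/\gamma .
$$
Add the bound of Lemma 3.2. ∎

### 5.2 A Linear System That Cannot Be Solved Stably

We use the standard existence of sparse bipartite expanders; see [SS96]. There are constants $d_0\ge2$ and $\alpha>0$ such that, for all large even $n$, there is an $(n/2)\times n$ zero-one matrix $H$ with the following properties. Each column has $d_0$ ones. Every set $S$ of at most $\alpha n$ columns meets at least $3d_0|S|/4$ rows.

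At least $d_0|S|/2$ rows then meet $S$ exactly once. Hence, over every field,
$$
|Hy|\ge|y|\qquad\text{whenever }|y|\le\alpha n. \tag{4}
$$
Since $\dim\ker H\ge n/2$, we can choose a set $I$ of $n/2$ coordinates such that $\ker H$ projects onto $\mathbb F^I$. Consider the following system in the unknowns $y\in\mathbb F^n$, $y'\in\mathbb F^I$ and $y_*\in\mathbb F$:
$$
Hy=0,\qquad y_i+y_i'+y_*=0\quad(i\in I). \tag{5}
$$
All its nonzero coefficients equal $1$. Every unknown other than $y_*$ occurs in at most $d_0+1$ equations.

A vector $x\in\mathbb R^I$ assigns a *delay* to each unknown. For $i\in I$, the delay of $y_i$ is $\min\{2\delta,8\delta(-x_i)_+\}$ and the delay of $y_i'$ is $\min\{2\delta,8\delta(x_i)_+\}$. All other delays are zero. Delays are $8\delta$-Lipschitz in $\|x\|_\infty$.

For every $x$, system (5) has a solution with $y_*=1$ that vanishes on all unknowns of positive delay. Indeed, prescribe $y_i=-1$ if $x_i>0$ and $y_i=0$ otherwise, extend to an element of $\ker H$, and solve for $y'$.

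Put $\zeta=\min\{\alpha/4,1/600\}$. An assignment of the unknowns is *$x$-feasible* if $y_*\ne0$, all unknowns of delay greater than $\delta$ vanish, and at most $\zeta n$ equations fail.

**Lemma 5.2.** *For each $x$, let $Y_x$ be a random $x$-feasible assignment taking finitely many values. Suppose that any $Y_x,Y_{\tilde x}$ have a coupling with*
$$
\mathbb P(|Y_x-Y_{\tilde x}|>\alpha n)\le L'\|x-\tilde x\|_\infty .
$$
*Then $L'\ge\sqrt n/12$.*

*Proof.* By (4), two vectors in $\{y:|Hy|\le\zeta n\}$ have distance either at most $2\zeta n$ or greater than $\alpha n$. Since $4\zeta\le\alpha$, the first alternative defines an equivalence relation. Choose a representative $\bar y$ of each class. Give the class the sign vector $s\in\{\pm1\}^I$ with $s_i=1$ exactly when $\bar y_i\ne0$.

Let $p_s(x)$ be the probability that the $y$-part of $Y_x$ has sign vector $s$. The hypothesis gives
$$
\sum_s|p_s(x)-p_s(\tilde x)|\le2L'\|x-\tilde x\|_\infty. \tag{6}
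$$

Write $\nu=n/2$. In an $x$-feasible assignment, $x_i<-1/8$ forces $y_i=0$. If the equation $y_i+y_i'+y_*=0$ holds, then $x_i>1/8$ forces $y_i\ne0$. Thus $s_ix_i=|x_i|$ whenever $|x_i|>1/8$, apart from at most $3\zeta n=6\zeta\nu$ indices. So $p_s(x)>0$ implies
$$
\langle s,x\rangle\ge\|x\|_1-\nu/4-2\sqrt{6\zeta\nu}\,\|x\|_2 .
$$
For a standard Gaussian vector $x$, the right side has expectation at least $(\sqrt{2/\pi}-\frac14-\frac15)\nu\ge\nu/3$. The functions $p_s$ are Lipschitz, so Gaussian integration by parts gives
$$
\frac\nu3\le\sum_s\mathbb E\big[\langle s,x\rangle p_s(x)\big]=\sum_s\mathbb E\langle s,\nabla p_s\rangle\le\sqrt\nu\,\sum_s\mathbb E\|\nabla p_s\|_2 .
$$
For a uniformly random sign vector $v$, Khinchin's inequality [Sza76] states that $\|w\|_2\le\sqrt2\,\mathbb E_v|\langle v,w\rangle|$. By (6), $\sum_s|\langle v,\nabla p_s\rangle|\le2L'$ almost everywhere. Hence $\nu/3\le2\sqrt{2\nu}\,L'$, which is the claim. ∎

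### 5.3 The Lower Bound

**Theorem 3 (Instability in higher degrees).** *Let $\rho\ge2$ and $A\ge1$, and let $\mathbb F$ be any field. For all sufficiently large $N$ there are a complex with at most $N$ simplices and a family of filtrations with the following properties. Each filtration has the single bar $[0,\infty)$ in degree $\rho$. Every $L$-stable $A$-short selection on this family has $L\ge c_\rho\sqrt N/A^2$.*

We construct a complex in which all representatives of the bar are homologous up to scaling, but the short ones encode approximate solutions of (5).

*Proof.* **The complex.** Let $M$ be an integer to be chosen. For each equation $c$ of (5), take an oriented disc $D_c$, obtained from a $\rho$-simplex by stellar subdivisions of top-dimensional simplices, with between $M$ and $M+\rho$ facets. The discs are disjoint. For each unknown $v$, let $\Omega_v$ be the union of the discs of the equations containing $v$.

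Choose a triangulated $\rho$-sphere $\Sigma_v$ that contains $\Omega_v$ as a full subcomplex and has fundamental cycle
$$
P_v+\sum_{c\ni v}D_c .
$$
Here $P_v$ is the sum of the remaining facets, and we require $|P_v|\le C_\rho r$ when $v$ occurs in $r$ equations. To obtain such a sphere, take the boundary of the staircase triangulation of $\Delta^\rho\times[0,3r]$. Select one facet in every third layer and replace these facets by the discs, with the required orientations.

For $v\ne y_*$, fill $\Sigma_v$ by a ball $\Gamma_v$. It consists of the staircase triangulation of $\Sigma_v\times[0,M]$, with $M$ layers, and a cone over $\Sigma_v\times\{M\}$. We identify $\Sigma_v$ with height $0$. The sphere $\Sigma_{y_*}$ is left unfilled.

Let $K$ be the union of all these pieces, which meet only in the discs. Fullness of $\Omega_v$ ensures that $K$ is a simplicial complex. It has at most $C_\rho M^2n$ simplices.

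**The filtrations.** For $x\in\mathbb R^I$, let $f_x$ be zero on the discs and on $\Sigma_{y_*}$. On $\Gamma_v\setminus\Omega_v$, let it equal the delay of $v$. Then $\|f_x-f_{\tilde x}\|\le8\delta\|x-\tilde x\|_\infty$.

Since $\Gamma_v$ is a ball and $\Omega_v$ is a disjoint union of discs, $H_j(\Gamma_v,\Omega_v)=0$ for $j\ge2$. Attaching $\Gamma_v$ therefore does not change $H_\rho$. The barcode is the single bar $[0,\infty)$, generated by $\Sigma_{y_*}$.

Take a solution of (5) with $y_*=1$ that vanishes on the delayed unknowns, and write $Y(v)$ for its value at $v$. Then $\sum_vY(v)P_v$ is a cycle in $K_0$. It is nontrivial, because the facets of $P_{y_*}$ have no cofaces. Its size is at most $C_0n$, where $C_0$ depends only on $\rho$. An $A$-short $\delta$-basis therefore consists of one cycle $z\in\mathsf Z_\delta$ that is nontrivial in $K$ and has $|z|\le AC_0n$.

**Decoding a short cycle.** Let $z_v$ be the restriction of $z$ to $\Gamma_v\setminus\Omega_v$, or to $\Sigma_v\setminus\Omega_v$ when $v=y_*$. Its boundary is supported in $\Omega_v$. Since $\rho\ge2$, we have $H_\rho(\Sigma_v,\Omega_v)\cong H_\rho(\Sigma_v)$. Thus every $\rho$-chain on $\Sigma_v$ with boundary in $\Omega_v$ is a multiple of $P_v$ plus a chain in $\Omega_v$.

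In particular $z_{y_*}=Y(y_*)P_{y_*}$ for a scalar $Y(y_*)$, which is nonzero because $z$ is nontrivial. Put $e_{y_*}=0$.

Call an unknown $v\ne y_*$ *bad* if $|z_v|\ge M$, and set $Y(v)=0$ in that case. Otherwise there is a layer $[i,i+1]$ of $\Gamma_v$ such that no simplex of $z_v$ has vertices at both heights. Take the first such layer. The parts of $z_v$ below and above it have boundaries with disjoint supports, so the lower part has boundary $\partial z_v$.

Project the lower part simplicially to $\Sigma_v$. The image has the same boundary and no more simplices. It therefore equals $Y(v)P_v+e_v$ for a scalar $Y(v)$ and a chain $e_v$ in $\Omega_v$ with $|e_v|\le|z_v|$. For every unknown that is not bad we now have
$$
\partial z_v=\partial\Big(e_v-Y(v)\sum_{c\ni v}D_c\Big). \tag{7}
$$

There are at most $|z|/M$ bad unknowns. They occur in at most $(d_0+1)|z|/M$ equations. Let $c$ be any other equation. Restrict $\partial z=0$ to $D_c$ and use (7). A $\rho$-disc has no nonzero $\rho$-cycles, so
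$$
z|_{D_c}+\sum_{v\in c}e_v|_{D_c}=\Big(\sum_{v\in c}Y(v)\Big)D_c .
$$
If $Y$ violates $c$, the terms on the left have total size at least $M$. Summed over all $c$, their sizes total at most $|z|$. Hence $Y$ violates at most $(d_0+2)|z|/M$ equations in all.

Choose $M=\lceil(d_0+2)AC_0/\zeta\rceil$. If $v$ has delay greater than $\delta$, then $z_v=0$ and so $Y(v)=0$. Therefore $Y$ is $x$-feasible.

**Conclusion.** The value $Y(v)$ depends only on $z_v$. Thus two cycles $z,\tilde z$ decode to assignments with $|Y-\tilde Y|\le|z-\tilde z|$. If this distance exceeds $\alpha n$, then $\operatorname{diff}(z,\tilde z)\ge\alpha/(2AC_0)$. By Markov's inequality, an $L$-stable selection satisfies the hypothesis of Lemma 5.2 with $L'=16AC_0L/\alpha$. Hence $L\ge c_\rho\sqrt n/A$. The complex has $O_\rho(A^2n)$ simplices, so we may take $n$ of order $N/A^2$. ∎

**Remark 5.3 (Vietoris–Rips filtrations).** The same bound holds for metrics on a set of at most $N$ points. Take the simplices of $K$ as the points. Give a pair $\sigma\subsetneq\sigma'$ the distance $10\delta+f_x(\sigma')$, and give all other pairs the distance $20\delta$. This is a metric. At a scale $10\delta+t<20\delta$, the Vietoris–Rips complex is the barycentric subdivision of $K_t$ together with isolated vertices. Subdivision multiplies the size of a cycle by $(\rho+1)!$. The simplicial map sending each barycenter to the last vertex of its simplex inverts subdivision on homology and does not increase $|\cdot|$. So the decoding above applies with $A$ replaced by $(\rho+1)!\,A$.

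## 6 Relation to Grassmannian Persistence Diagrams

In this section $\mathbb F=\mathbb R$, the degree is arbitrary, and chains carry the Euclidean norm $\|\cdot\|_2$. We show that giving up sparsity removes the obstruction of Theorem 3.

The Grassmannian persistence diagram of [GMW25] assigns to a label $(b,d)$ the orthogonal complement, inside $\mathsf{ZB}(b,d)$, of the sum of all smaller birth-death spaces. By Lemma 2.2, bases of its off-diagonal spaces form an exact basis. For a filtration sampled on our grid, its value at a box $R$ is $F_R\cap W_R^\perp$.

Fix $r\ge1$. Let $\psi(u)=(u/\gamma)^r$ on $[0,\gamma]$, extended by $0$ to the left and by $1$ to the right. Draw $U$ as in Section 3.2. Writing $\operatorname{proj}$ for orthogonal projection, define
$$
T_R^f=\int_0^\gamma\Big(1-\operatorname{proj}_{W_R^{f+\gamma-u}}\Big)\,d\psi(u),\qquad V_R^f=T_R^f\big(F_R^{f+\gamma}\big).
$$
On $F_R^{f+\gamma}$, the operator $T_R^f$ is an average of projections onto the Grassmannian persistence spaces of slightly shifted grids.

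Let $X_R^f$ be the sum of the spaces that the exact Grassmannian diagram of $f$ assigns to the bars in $R$. Put
$$
\kappa_R=\max_{0\ne z\in X_R^f}\frac{\|z\|_2}{\operatorname{dist}(z,W_R^{f-\gamma})}.
$$
This is the largest factor by which an exact representative can be shortened by waiting slightly longer and adding cycles with smaller labels. It is finite by Lemma 3.3.

**Theorem 4 (Stability of averaged diagrams).** *For $f\in\mathcal F_m$, bases of the spaces $V_R^f$ form a $\delta$-basis. Let $g\in\mathcal F_m$ and $\varepsilon=\|f-g\|$. The shifts can be coupled so that, except with probability $128m\varepsilon/\delta$, they agree and the following hold in every nonempty box.*

*(a) The contractions $T_R^f$ and $T_R^g$ map $X_R^f$ isomorphically onto $V_R^f$ and $V_R^g$, and*
$$
\|T_R^fz-T_R^gz\|_2\le64\,mr\,\frac\varepsilon\delta\,\|z\|_2\qquad(z\in X_R^f).
$$

*(b) All principal angles between $V_R^f$ and $V_R^g$ are at most $64\,mr\,\kappa_R^{1/r}\,\varepsilon/\delta$.*

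Taking $r=1$ in (a) gives a constant that depends only on $m$. If $\kappa\ge e$ is an upper bound for the numbers $\kappa_R$, then taking $r=\ln\kappa$ in (b) bounds the angles by $O(m\ln\kappa)\,\varepsilon/\delta$.

*Proof.* We may assume $\varepsilon\le\gamma$. By Lemma 3.2 it suffices to treat a common shift. Put $f_s=(1-s)f+sg$ and $T_s=T_R^{f_s}$ for $0\le s\le1$. All filtrations $f_s+\gamma-u$ with $0\le u\le\gamma$ are within $2\gamma$ of $f$, so Lemma 3.3 applies to them.

The lemma gives $F_R^{f_s+\gamma}=X_R^f\oplus W_R^{f_s+\gamma}$. The operator $T_s$ vanishes on the second summand, and $T_sz-z\in W_R^{f_s}$. Thus $T_s$ maps $X_R^f$ isomorphically onto $V_R^{f_s}$, and this space is a complement of $W_R^{f_s}$ in $F_R^{f_s}$. Lemma 3.1 gives the assertion about $\delta$-bases. Each $T_s$ is a contraction because it is an average of orthogonal projections.

Divide $[0,1]$ into finitely many intervals, on each of which one ordering $\sigma_1,\sigma_2,\dots$ of the $\rho$-simplices is compatible with $f_s$. On such an interval, let $W_j$ be the space of cycles supported on $\sigma_1,\dots,\sigma_j$ whose image under $\varphi$ lies in $\overline W$. By Lemma 3.3(b), each space $W_R^{f_s+\gamma-u}$ is one of the $W_j$.

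Write $z=z_\infty+\sum_jz_j$, with $z_j\in W_j\cap W_{j-1}^\perp$ and $z_\infty$ orthogonal to all $W_j$. This decomposition is independent of $s$ on the interval, and
$$
T_sz=z_\infty+\sum_j\psi_j(s)z_j,\qquad\psi_j(s)=\psi\big(f_s(\sigma_j)-t_k+\gamma\big).
$$
Almost everywhere, $|\psi_j'|\le(r\varepsilon/\gamma)\psi_j^{1-1/r}$. Orthogonality and Hölder's inequality give
$$
\Big\|\frac d{ds}T_sz\Big\|_2\le\frac{r\varepsilon}\gamma\,\|T_sz\|_2^{1-1/r}\,\|z\|_2^{1/r}.
$$
Integrating and using $\|T_sz\|_2\le\|z\|_2$ proves (a).

Finally, $T_sz\in z+W_R^{f-\gamma}$, so $\|T_sz\|_2\ge\|z\|_2/\kappa_R$. The direction of $T_sz$ therefore moves with speed at most $(r\varepsilon/\gamma)\kappa_R^{1/r}$. This proves (b). ∎

## 7 Discussion

Theorem 1 separates degree 1 from all higher degrees. The reason is that a shortest 1-cycle in a given class is a union of few walks, and walks can be bisected. Short cycles of higher dimension can carry an error-correcting code. A similar division appears in the complexity of homology localization, which is NP-hard from degree 2 onward even for bounded Betti numbers [CF11]. The division proved here is unconditional.

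We have not determined the exact orders in every parameter. For fixed $m$, the exponent of $\log N$ in degree 1 lies between $1$ and $4$. The optimal power of $m$ is also open. Our couplings are constructed for each pair of filtrations, and we do not know whether Theorem 2 holds with a single random seed shared by all filtrations.

Two geometric questions seem especially natural. The complexes of Theorem 3 are not constructed inside $\mathbb R^{\rho+1}$, so surfaces in three-dimensional images might still admit polylogarithmic stability. Also, Corollary 4.3 addresses the question in [GMW25] about different vertex sets only within a common ambient space. An intrinsic version for the Gromov–Hausdorff distance remains to be found.

## A Lower Bounds in Degree 1

In this appendix we show that both parameters in Theorem 2 are needed. The field is arbitrary, $A\ge1$ is fixed, and we normalize $\delta=1$. The first bound is a form of the lower bound for soft minima in [EMMZ20].

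**Proposition A.1.** *For all sufficiently large $N$, we have $L_1(1,N)\ge c_A\log N$.*

*Proof.* Take a circle $C_0$ with $\lfloor3A\rfloor+1$ edges. Attach $n$ annuli to it, the $j$-th joining $C_0$ to a circle with three edges. The complex has $O(An)$ simplices.

For $x\in(-\infty,0]^n$, let $C_0$ appear at time $0$ and the rest of the $j$-th annulus at time $x_j-\min x$. The barcode is the single bar $[0,\infty)$, and it has an exact representative of size $3$. An $A$-short cycle has at most $3A$ edges, so it uses an edge outside $C_0$. Let $p_j(x)$ be the probability that $j$ is the least index of an annulus containing such an edge. Then $p_j(x)=0$ whenever $x_j-\min x>1$.

Distinct $A$-short cycles have $\operatorname{diff}\ge1/(6A)$. For an $L$-stable selection, the map $p$ is therefore $24AL$-Lipschitz from $\ell_\infty$ to $\ell_1$. Put
$$
\chi(x)=\min\{1,(-\min x-1)_+\},\qquad w=\chi p .
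$$
The map $w$ is $(24AL+1)$-Lipschitz, and $w_j=0$ on $\{x_j=0\}$.

Give the coordinates $x_j$ independent densities $\lambda e^{\lambda t}$ on $(-\infty,0]$, where $\lambda=\frac12\ln n$. Then $\mathbb E\chi\ge1-(1-1/n)^n\ge\frac12$. Integration by parts gives
$$
\mathbb E\operatorname{tr}Dw=-\lambda\,\mathbb E\sum_jw_j=-\lambda\,\mathbb E\chi .
$$
The trace is the average of $\langle v,(Dw)v\rangle$ over sign vectors $v$, so its absolute value is at most $24AL+1$. Hence $24AL+1\ge\frac14\ln n$. ∎

**Proposition A.2.** *For all sufficiently large $m\le N$, we have $L_1(m,N)\ge c\sqrt m$.*

*Proof.* We use system (5). Take disjoint oriented circles with three edges, one circle $C_v$ for each unknown and one circle $C_c$ for each equation. For each unknown $v$, attach a triangulated sphere with holes $P_v$, constructed as in Theorem 3, with
$$
\partial P_v=C_v+\sum_{c\ni v}C_c .
$$
The complex has $O(n)$ simplices. Choose $n$ of order $m$ so that this number is at most $m$. Then every filtration lies in $\mathcal F_m$.

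For $x\in\mathbb R^I$, let the circles $C_v$ with $v\ne y_*$ appear at time $0$, the circle $C_{y_*}$ at time $3$, and the circles $C_c$ at time $6$. Let the rest of $P_v$ appear at time $9$ plus the delay of $v$.

A 2-chain whose boundary lies in the circles is a linear combination of the $P_v$. Thus $\sum_vY(v)C_v$ bounds at time $9+t$, for $t\ge0$, exactly when $Y$ solves (5) and vanishes on the unknowns of delay greater than $t$. Exactly one bar is born at time $3$, and it dies at time $9$. Every other bar is born at time $0$ or at a time at least $6$.

An $A$-short $1$-basis therefore has exactly one member $(b,d,z)$ with $b\in[2,4]$, and this member has $d\in[8,10]$. Write $z=\sum_vY(v)C_v$. Then $Y$ solves (5) and vanishes on the unknowns of delay greater than $1$.

We claim that $Y(y_*)\ne0$. Otherwise $z\in\mathsf Z_0$. Since $\mathsf B_1=0$, condition 1 of Definition 2.1 expresses $z$ as a combination of members with $b_i\le1$. This relation contradicts condition 2 at $t=4$. Hence $Y$ is $x$-feasible.

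Every label-preserving bijection matches these distinguished members with each other, and their sizes are at most $6n$. If $|Y-\tilde Y|>\alpha n$, then $\operatorname{diff}(z,\tilde z)\ge\alpha/4$. Lemma 5.2 applies with $L'=32L/\alpha$ and gives $L\ge c\sqrt n$. ∎

For bounded $m$, the term $\sqrt m$ is absorbed by Proposition A.1. The two propositions together give the lower bound for $L_1$ in Theorem 1.
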